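\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[a4paper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\title{Fast and Optimal Inference for Change Points under Unknown Linear Recurrences via Hankel Singular Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study uncertainty quantification for change points in a signal which, between changes, obeys a linear recurrence of order $q$ with unknown coefficients. This covers polynomial trends, seasonal components with unknown periods, exponential growth, damped oscillations, and their sums and products. We give a procedure returning disjoint intervals all of which contain a change point, at a prescribed confidence level and in finite samples. It never estimates the recurrence, needs no condition on frequencies, amplitudes or stability, and takes $\cO(n\log^3 n)$ operations for fixed $q$. If any valid procedure, even one that is told the recurrence, can enclose an isolated change in an interval of a given width, then ours encloses it in an interval of the same order once the noise level is smaller by a factor of order $\sqrt{\log n}$. This factor cannot be removed, and the constants are polynomial in $q$. The proof rests on a version of the Adamjan--Arov--Krein theorem for finite matrices: every large Hankel matrix has a Hankel approximant of rank at most $q$ whose error exceeds that of the best unstructured approximant by a factor depending on $q$ alone.
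\end{abstract}

\section{Introduction}

Suppose that observations $\boldsymbol{Y}=(Y_1,\dots,Y_n)'$ are recorded at regular times and follow the model
\begin{equation}
Y_t=f_t+\zeta_t,\qquad t=1,\dots,n. \label{eq:model}
\end{equation}
The signal has change points $\Theta=\{\eta_1,\dots,\eta_N\}$, with $0=\eta_0<\eta_1<\dots<\eta_{N+1}=n$, and obeys a linear recurrence on each segment. That is, for $k=0,\dots,N$ there is a non-zero real vector $(c_{k,0},\dots,c_{k,q})$ with
\begin{equation}
c_{k,0}f_t+c_{k,1}f_{t+1}+\dots+c_{k,q}f_{t+q}=0,\qquad \eta_k<t\le\eta_{k+1}-q. \label{eq:rec}
\end{equation}
Only the order $q\ge1$ is known. The number $N$, the set $\Theta$ and all the coefficients are unknown, and the coefficients may differ between segments. Piecewise polynomials of degree $p$ are the special case in which (\ref{eq:rec}) is known to be the $(p+1)$-th difference. A polynomial trend of degree $p$ plus $r$ sinusoids with arbitrary periods has $q=p+1+2r$. More generally the model contains sums of terms $P(t)a^t\cos(\omega t+\phi)$, with $P$ a polynomial.

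Our aim is to return short disjoint intervals which, with probability at least $1-\alpha$, all contain a change point. Gavioli-Akilagun and Fryzlewicz \cite{GF} showed that for piecewise polynomials this can be done in nearly linear time and with nearly optimal widths. Their tests remove the signal by differencing, so the difference operator has to be known. An unmodelled cycle is not removed and can be reported as a change, and indeed they take the seasonal variation out of their pollution data before running the method. Estimating the operator first does not settle the matter. The estimate is disturbed by the very changes that are sought, and a small error in the frequency of a strong component leaves a large residual.

We show that the operator need not be known. On each window of a sparse grid we arrange the data in a Hankel matrix and compare its $(q+1)$-th singular value with a threshold. This has the following advantages.
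\begin{itemize}
\item Coverage holds in finite samples for every signal in the model, and the noise may be dependent and heteroskedastic (Theorem \ref{thm:fwe}).
\item For fixed $q$ the run time is $\cO(n\log^3n)$, although the null hypothesis on each window is a non-convex set (Lemma \ref{lem:fast}).
\item The widths are optimal signal by signal, up to a logarithm that cannot be avoided, and match in the same sense those of an oracle who knows the recurrence (Theorems \ref{thm:main} and \ref{thm:lower}, Proposition \ref{prop:oracle}). Frequencies may be arbitrarily close, components arbitrarily strong, and characteristic roots anywhere in the complex plane.
\item The constants are polynomial in $q$, so $q$ may be a generous upper bound and may grow with $n$.
\end{itemize}
Coverage is elementary. The difficulty is to show that the tests miss nothing, in other words that a sequence whose Hankel matrix is nearly of rank $q$ is close to an exact solution of a recurrence of the same order. Theorem \ref{thm:aak} proves this with a constant that does not depend on the size of the matrix.

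We next discuss existing methods for change point inference. For piecewise constant signals, simultaneous confidence statements are given in \cite{FMS,FLS,JW,KM}, a version controlling the false discovery rate in \cite{DW}, and optimal detection and localisation rates in \cite{VFLR}. Localisation rates for piecewise polynomials are derived in \cite{YCX}. Narrowest Significance Pursuit \cite{NSP}, from which we take the form of our guarantee, handles any linear model with known regressors by solving a linear program on each window. In all of these works the signal between changes lies in a known linear space. The same is true of methods for breaks in trend and season with a known period \cite{BFAST}. Unknown periods are treated in a Bayesian way in \cite{HA}. In \cite{WZ} frequencies are estimated first and changes are then located at each frequency, with asymptotic guarantees under very general noise. Closest to our model is singular spectrum analysis \cite{GNZ,MZ}, to which we owe the idea of detecting changes in a recurrence through trajectory matrices. There the distance of new data from a previously estimated subspace is monitored, and bounds on the run length and delay of such a scheme are proved in \cite{AAS}. We know of no earlier procedure for (\ref{eq:rec}) with simultaneous coverage or with optimal widths.

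Two related problems should also be mentioned. The first is denoising a signal which obeys a single unknown recurrence. This can be done at a nearly parametric rate by adaptive filtering \cite{HJNO,Ost}, but the filtered signal need not obey a recurrence of order $q$, and these results do not concern testing (\ref{eq:rec}). The second is structured low rank approximation. For infinite Hankel matrices the theorem of Adamjan, Arov and Krein \cite{AAK} says that requiring the approximant to be Hankel costs nothing. That theorem concerns bounded operators, which excludes even a constant signal. Finite Hankel matrices are used in a similar spirit in \cite{BM}, and \cite{KLMMS} constructs nearly optimal Toeplitz approximants to positive semi-definite Toeplitz matrices, with the rank inflated by logarithmic factors. We are not aware of an earlier bound which keeps the rank, needs no definiteness, and is free of the dimension.

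Section \ref{sec:tests} introduces the local tests, controls their family-wise error, and identifies the signals they can detect. Section \ref{sec:alg} gives the algorithm and establishes its consistency and optimality. Proofs are in Section \ref{sec:proofs}. The paper is theoretical: we have not optimised the constants in the power bounds, which are large, and we report no numerical study.

\section{Singular value based tests with family-wise error control}\label{sec:tests}

\subsection{Local tests for a change point}

For an interval $I$ of integers let $\cR_q(I)$ be the set of real sequences $x$ on $I$ for which some non-zero $c\in\mathbb{R}^{q+1}$ satisfies $\sum_jc_jx_{t+j}=0$ whenever $t,t+q\in I$. We write $\|x\|_I$ for the Euclidean norm on $I$, and measure the departure of $x$ from the local null by
\begin{equation*}
\rho_I(x)=\min_{g\in\cR_q(I)}\|x-g\|_I .
\end{equation*}
An interval \emph{contains} the change point $\eta$ if it includes both $\eta$ and $\eta+1$. A signal may satisfy (\ref{eq:rec}) for several sets $\Theta$, and our results hold for all of them at once.

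A \emph{window} is an interval $J=J_{l,m}=\{l,\dots,l+2m-2\}$ of odd length. Its Hankel matrix has $m$ rows and is
\begin{equation*}
H_J(x)=H_{l,m}(x)=(x_{l+i+j})_{0\le i,j<m}.
\end{equation*}
Write $\|\cdot\|$ for the operator norm and $s_1\ge s_2\ge\dots$ for singular values, padded with zeros. Our test statistic is
\begin{equation}
D_J(\boldsymbol{Y})=|J|^{-1/2}\,s_{q+1}\big(H_J(\boldsymbol{Y})\big). \label{eq:stat}
\end{equation}
To see the link with differencing, note that $H_J(\boldsymbol{Y})u$ is the result of sliding the filter $u$ along the window. Filters built from a given difference operator of order $q$, such as the differences of local sums in \cite{GF}, form a subspace of codimension $q$. By the Courant--Fischer formula, (\ref{eq:stat}) takes the largest response over such a subspace, and then minimises over all subspaces of codimension $q$. The statistic has three useful properties.
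\begin{itemize}
\item \underline{Annihilation of recurrences:} if $f\in\cR_q(J)$ then $H_J(f)$ has rank at most $q$, so $D_J(f)=0$.
\item \underline{Stability:} by Weyl's inequality, $|D_J(f+\zeta)-D_J(f)|\le|J|^{-1/2}\|H_J(\zeta)\|\le\|\zeta\|_J$.
\item \underline{Large away from the null:} if $f$ is far from $\cR_q(I)$ around a change point, then $D_J(f)$ is large on some nearby window. This is the subject of Section \ref{sec:see}.
\end{itemize}

\subsection{Local tests on a sparse grid}

We test on the windows in
\begin{equation*}
\cG=\big\{J_{l,m}\subseteq\{1,\dots,n\}\ \big|\ m>q\text{ is a power of two},\ l\equiv1 \!\!\pmod m\big\}.
\end{equation*}
There are at most $\log_2n$ scales, at most $n/m$ windows at scale $m$, and at most $n$ windows in total. Little is lost by this thinning, because the Hankel matrix of a window is a submatrix of that of any window containing it.

\subsection{Family-wise error control under sub-Gaussian and dependent noise}

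\begin{assumption}\label{ass:noise}
For some $\tau>0$ and all $a\in\mathbb{R}^n$ it holds that $\mathbb{E}\exp(\sum_ta_t\zeta_t)\le\exp(\tau^2\sum_ta_t^2/2)$.
\end{assumption}

This allows independent sub-Gaussian noise with unequal variances, and linear processes with summable coefficients driven by such noise. It also allows any centred Gaussian noise whose covariance matrix has norm at most $\tau^2$. Noise with only a few moments, which \cite{GF} treats asymptotically in the polynomial case, is not covered.

\begin{theorem}\label{thm:fwe}
Grant Assumption \ref{ass:noise} and put $\lambda_\alpha=\tau\sqrt{2\log(4n\log_2(n)/\alpha)}$. The event
\begin{equation*}
\mathcal{E}=\big\{\|H_J(\zeta)\|\le\lambda_\alpha|J|^{1/2}\text{ for all }J\in\cG\big\}
\end{equation*}
has probability at least $1-\alpha$. On $\mathcal{E}$, every $J\in\cG$ with $D_J(\boldsymbol{Y})>\lambda_\alpha$ satisfies $f\notin\cR_q(J)$, and so contains a change point.
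\end{theorem}

The threshold does not depend on $q$. Its leading term $\tau\sqrt{2\log n}$ is that of the Gaussian threshold in \cite{GF}.

\subsection{Signals which the tests can detect}\label{sec:see}

The following deterministic result is the basis of all our statements about power. Throughout, $C_0,C_1,\dots$ are absolute constants and $L=C_0q^4$ is an integer.

\begin{theorem}\label{thm:aak}
Let $m\ge L$ and let $x$ be any real sequence on $J_{0,m}$. There is a $g\in\cR_q(J_{0,m})$ such that
\begin{equation*}
\|H_{0,w}(x-g)\|\le9\,e^{Lw/m}\,s_{q+1}\big(H_{0,m}(x)\big),\qquad w=1,\dots,m.
\end{equation*}
\end{theorem}

No matrix of rank $q$ is closer to $H_{0,m}(x)$ than $s_{q+1}(H_{0,m}(x))$. The case $w=m$ therefore says that imposing Hankel structure on the approximant costs a factor depending only on $q$. On the leading $m/L$ rows and columns the factor is below $25$, whatever $q$ is. It is this second form that keeps our constants polynomial.

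Applying Theorem \ref{thm:aak} at every scale gives an analogue of Whitney's theorem \cite{Whi}, which bounds the distance of a function from the polynomials by its finite differences. Write $I^{[A]}$ for the set of integers within distance $A|I|$ of $I$.

\begin{theorem}\label{thm:whitney}
Let $x\in\mathbb{R}^n$, let $I$ be an interval with $I^{[C_1q^4]}\subseteq\{1,\dots,n\}$, and let $D^*$ be the largest value of $D_J(x)$ over the $J\in\cG$ lying in $I^{[C_1q^4]}$.

(i) There is a single $g\in\cR_q(I)$ with $\|H_J(x-g)\|\le C_2q^3|J|^{1/2}D^*$ for every window $J\subseteq I$.

(ii) If $I$ can be cut into $\nu+1$ intervals on each of which $x$ belongs to $\cR_q$, then $\rho_I(x)\le C_2q^4\sqrt{\nu+1}\,D^*$.
\end{theorem}

In the other direction, stability gives $D_J(x)\le\rho_J(x)$. Near a change point the singular values thus measure, up to constants and a dilation of the interval, the same thing as the non-convex least squares problem defining $\rho_I$.

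\section{A fast algorithm for change point inference}\label{sec:alg}

\subsection{The algorithm}

A lower bound on (\ref{eq:stat}) within a constant factor is all we need, and we get one by randomised subspace iteration \cite{HMT}. For $J=J_{l,m}$ put $H=H_J(\boldsymbol{Y})$ and $R=\lceil9\log_2n\rceil$, and draw an $m\times(q+1)$ matrix $\Omega$ of independent standard Gaussians. If $H^R\Omega$ has full column rank, let $Q$ be an orthonormal basis of its columns and put $\widehat{D}_J=|J|^{-1/2}s_{q+1}(HQ)$. Otherwise put $\widehat{D}_J=0$. As in \cite{NSP,GF}, narrower intervals are given priority.

\begin{algorithm}[H]
$\mathcal{I}\leftarrow\emptyset$\;
\For{$J\in\cG$, in order of increasing length}{
\If{$J$ is disjoint from every interval in $\mathcal{I}$ and $\widehat{D}_J>\lambda$}{add $J$ to $\mathcal{I}$\;}}
\Return{$\mathcal{I}=\{\hat I_1,\dots,\hat I_{\hat N}\}$}\;
\caption{Interval search with order $q$ and threshold $\lambda$.}\label{alg}
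\end{algorithm}

\begin{lemma}\label{lem:fast}
It always holds that $\widehat{D}_J\le D_J(\boldsymbol{Y})$. For any data, with probability at least $1-1/n$ we also have $\widehat{D}_J\ge D_J(\boldsymbol{Y})/3$ for all $J\in\cG$. Algorithm \ref{alg} takes $\cO(qn\log^3n+q^2n\log n)$ exact arithmetic operations in the worst case.
\end{lemma}

Since the approximation errs on the safe side, Theorem \ref{thm:fwe} gives the following at once.

\begin{corollary}\label{cor:cover}
Grant Assumption \ref{ass:noise} and let $\lambda\ge\lambda_\alpha$. With probability at least $1-\alpha$ every interval returned by Algorithm \ref{alg} contains a change point, and in particular $\hat N\le N$.
\end{corollary}

\subsection{Estimation of the noise level}

Estimators based on differences are not available, but singular values again remove the signal. Choose $b\ge\ell\ge2q+1$ and cut the data into $M=\lfloor n/(b\ell)\rfloor$ consecutive blocks of length $b\ell$. Fill a $b\times\ell$ matrix $X_i$ row by row with the $i$-th block, and put
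\begin{equation*}
\widehat\tau^2=\operatorname{median}\big\{s_{q+1}^2(X_i)/b\ \big|\ 1\le i\le M\big\}.
\end{equation*}

\begin{lemma}\label{lem:var}
Let the noise be centred, Gaussian and stationary, with auto-covariances $\gamma_h$ satisfying $\kappa=\sum_{h\in\mathbb{Z}}|h\gamma_h|<\infty$. Put $\tau^2=\max_\omega\sum_h\gamma_he^{ih\omega}$, for which Assumption \ref{ass:noise} holds. If $N<M/4$, then with probability at least $1-\beta$
\begin{equation*}
|\widehat\tau^2-\tau^2|\le\tau^2\ell\sqrt{\frac{8}{b\beta}}+\frac{2\kappa}{\lfloor\ell/(2q+1)\rfloor}.
\end{equation*}
\end{lemma}

The estimator is consistent if $\ell/q$ and $b/\ell^2$ diverge, however slowly. For independent noise $\kappa=0$, and the lemma gives a finite sample confidence bound for $\tau$. Our guarantees hold simultaneously for all $\lambda\ge\lambda_\alpha$, so a slightly inflated $\widehat\tau$ may be used in the threshold.

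\subsection{Consistency of the algorithm}

Let $\delta_k=\min(\eta_k-\eta_{k-1},\eta_{k+1}-\eta_k)$ and $I_{k,w}=\{\eta_k-w+1,\dots,\eta_k+w\}$. The strength of the $k$-th change is expressed through the scale at which it becomes visible,
\begin{equation*}
w_k=\min\big\{w\le\delta_k\ \big|\ \rho_{I_{k,w}}(f)>C_4q^4\lambda\big\},\qquad\min\emptyset=\infty .
\end{equation*}

\begin{theorem}\label{thm:main}
Let $\boldsymbol{Y}$ follow (\ref{eq:model}) and (\ref{eq:rec}), grant Assumption \ref{ass:noise}, and run Algorithm \ref{alg} with $\lambda\ge\lambda_\alpha$. With probability at least $1-\alpha-1/n$, every returned interval contains a change point and the following hold simultaneously.

(i) Let $I$ be any interval which contains $\nu\ge1$ change points and satisfies $I^{[C_3q^4]}\subseteq\{1,\dots,n\}$. If $\rho_I(f)>C_4q^4\sqrt{\nu}\,\lambda$, then some returned interval lies in $I^{[C_3q^4]}$.

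(ii) For every $k$ with $\delta_k\ge3C_3q^4w_k$, exactly one returned interval contains $\eta_k$. It contains no other change point and has length at most $6C_3q^4w_k$.

(iii) If the condition in (ii) holds for all $k$, then $\hat N=N$.
\end{theorem}

Part (i) needs no spacing between change points. In part (ii) the guarantee for $\eta_k$ depends only on the two adjacent segments, and is unaffected by weak or crowded changes elsewhere.

\subsection{Optimality of the algorithm}

Call a procedure \emph{valid} if, for every $f\in\mathbb{R}^n$, the probability that it returns an interval $I$ with $f\in\cR_q(I)$ is at most $\alpha$. Let $\Phi$ be the standard Gaussian distribution function.

\begin{theorem}\label{thm:lower}
Let the noise be independent $\mathcal{N}(0,\sigma^2)$ with $\sigma$ known.

(i) For every $f$ and $I$, a valid procedure returns an interval lying in $I$ with probability at most $\Phi\big(\Phi^{-1}(\alpha)+\rho_I(f)/\sigma\big)$.

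(ii) Fix $q\ge2$ and $A\ge1$. There are $c,\delta_0>0$, depending only on $q$ and $A$, for which the following holds. Given an integer $\delta_0\le\delta\le n/3$ and a valid procedure, there is a signal with two change points satisfying
\begin{equation*}
\delta_k\ge\delta,\qquad\rho_{I_{k,\lfloor\delta/A\rfloor}}(f)\ge c\,\sigma\sqrt{\log n},\qquad k=1,2,
\end{equation*}
on which the procedure returns no interval at all with probability at least $1-\alpha-3n^{-1/4}$.
\end{theorem}

By part (i), no valid procedure can reliably enclose $\eta_k$ in $I_{k,w}$ before $\rho_{I_{k,w}}(f)$ is of order $\sigma$, even if it is tailored to $f$. For fixed $q$, Algorithm \ref{alg} encloses it in an interval of length $\cO(w)$ once $\rho_{I_{k,w}}(f)$ is of order $\sigma\sqrt{\log n}$ and the spacing is a large enough multiple of $w$. Part (ii) shows that no procedure can do without the logarithm. It is needed at every spacing, whereas for piecewise constant signals $\log(n/\delta)$ is enough \cite{VFLR}.

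One might expect an oracle who knows the recurrence to do much better. The bound in part (i) holds for the oracle, with the same proof, if $\rho_I(f)$ is replaced by the distance from $f$ to the solutions of the known recurrence. The next result shows that the two distances are comparable. It also makes them explicit for trends and undamped cycles.

\begin{proposition}\label{prop:oracle}
(i) Suppose one recurrence, of any order, holds on both segments adjacent to $\eta_k$, and let $V$ be the space of its solutions on $I_{k,w}$. If $\delta_k\ge4qw$ then
\begin{equation*}
\min_{g\in V}\|f-g\|_{I_{k,w}}\le\sqrt2\,\rho_{I_{k,4qw}}(f).
\end{equation*}

(ii) Suppose that $f$ equals $f^-$ on the segment before $\eta_k$ and $f^+$ on the segment after it, where $f^-$ and $f^+$ solve recurrences on $\mathbb{Z}$ of order at most $q$ with all characteristic roots on the unit circle. If $\delta_k\ge8q^2w$ then
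\begin{equation*}
\|f^+-f^-\|_{\{\eta_k+1,\dots,\eta_k+w\}}\le4^q\sqrt2\,\rho_{I_{k,8q^2w}}(f).
\end{equation*}
\end{proposition}

Fix $q$ and $\alpha$ and take $\lambda=\lambda_\alpha$. In the setting of part (ii), the interval returned is at most a constant multiple of the time it takes $f^+-f^-$ to accumulate energy of order $\tau^2\log n$, provided $\delta_k$ exceeds a constant multiple of that time. Components shared by $f^-$ and $f^+$ play no role, however large they are. In each example below the signal may therefore carry any further trend and cycles permitted by $q$. Lengths are understood to be at least a constant, and the frequency of the changing component is bounded away from $0$ and $\pi$.
\begin{itemize}
\item If $f^+_t-f^-_t=\sum_{j\le p}\Delta_j((t-\eta_k)/n)^j$, the length is of order at most
\begin{equation*}
\min_{0\le j\le p}\ n^{\frac{2j}{2j+1}}\big(\tau^2\log(n)/\Delta_j^2\big)^{\frac1{2j+1}}.
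\end{equation*}
Indeed for $w>p$ the energy is at least a constant times $\max_j\Delta_j^2w^{2j+1}n^{-2j}$, because the normalised Gram matrices of the monomials on $\{1/w,\dots,1\}$ are positive definite and converge to the Hilbert matrix. This is the rate in Theorem 3.1 of \cite{GF}, without a minimum scale and without the assumption that one derivative dominates.
\item If the amplitude or phase of a sinusoid changes, so that $f^+-f^-$ is a sinusoid of amplitude $\Delta$, the length is of order at most $\tau^2\log(n)/\Delta^2$.
\item If the frequency of a sinusoid of amplitude $a$ moves by a small amount $\Delta$ with continuous phase, the energy is of order $a^2\min(w,\Delta^2w^3)$. The length is of order at most the larger of $\tau^2\log(n)/a^2$ and $(\tau^2\log(n)/(a\Delta)^2)^{1/3}$.
\end{itemize}

\subsection{On the order of the recurrence}

Any upper bound on the true order may be supplied as $q$, at a polynomial price. Some such price is unavoidable. Truncating its discrete Fourier series puts a jump of size $\Delta$ within squared distance $\cO(\Delta^2w/q)$ of $\cR_q(I_{k,w})$, so by Theorem \ref{thm:lower}(i) widths must grow at least linearly in $q$.

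The recurrence also need only hold approximately. If the signal is within Euclidean distance $\epsilon$ of some $\tilde f$ satisfying (\ref{eq:rec}), then by stability Theorem \ref{thm:main} holds for $\tilde f$ whenever $\lambda\ge\lambda_\alpha+\epsilon$. For example, suppose each segment carries a trend and a bounded number of sinusoids, where the trend and the amplitudes are functions of $t/n$ that are analytic and uniformly bounded on a fixed complex neighbourhood of $[0,1]$. Polynomials of degree $\cO(\log n)$ approximate these functions to within $1/n$. Taking $q$ of order $\log n$ therefore covers this nonparametric model, at the cost of powers of $\log n$.

\section{Proofs}\label{sec:proofs}

Let $S$ be the shift, $(Sx)_t=x_{t+1}$. For a one-sided sequence $a$ write $\Gamma_a=(a_{i+j})_{i,j\ge0}$. For a two-sided sequence $v$ let $\|v\|_*$ be the supremum norm of the function on the circle with Fourier coefficients $v$. We use the standard facts that $\|H_J(v)\|\le\|v\|_*$, that shifts preserve $\|\cdot\|_*$, and that multiplying $v$ termwise by the Fourier coefficients of a measure multiplies $\|v\|_*$ by at most the total variation of that measure.

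\subsection{Preparatory results}

\begin{lemma}[Nehari; Adamjan, Arov and Krein]\label{lem:AAK}
(i) If $\Gamma_a$ is bounded on $\ell_2$, then $a$ has a two-sided extension $v$ with $\|v\|_*=\|\Gamma_a\|$.

(ii) If $\Gamma_a$ is real, bounded and of finite rank, then for each $r\ge0$ there is a real $\tilde a$ such that $\Gamma_{\tilde a}$ has rank at most $r$ and $\|\Gamma_a-\Gamma_{\tilde a}\|=s_{r+1}(\Gamma_a)$. In particular $\tilde a\in\cR_r$.
\end{lemma}

\begin{proof}
See \cite{AAK} and Chapters 1 and 4 of \cite{Pel}. The approximant is given by an explicit formula in a Schmidt pair of $\Gamma_a$, which may be chosen real. The last claim holds because the first $r+1$ columns of $\Gamma_{\tilde a}$ are dependent.
\end{proof}

\begin{lemma}\label{lem:ext}
Every real sequence $y$ on $J_{0,m}$ has a real two-sided extension $v$ with $\|v\|_*\le3\|H_{0,m}(y)\|$.
\end{lemma}

\begin{proof}
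This is known \cite{Roc,BT}, and we recall the argument. Put $H=H_{0,m}(y)$. On $J_{0,m}$ write $1=\chi^1+\chi^2+\chi^3$, where $\chi^1_t=(m-1-t)_+/m$, $\chi^2_t=1-|t-m+1|/m$, and $\chi^3$ is the mirror image of $\chi^1$. Testing $H$ on complex exponentials gives $\|\chi^2y\|_*\le\|H\|$. The numbers $(m-1-|t|)_+/m$ are the Fourier coefficients of a positive measure of mass below one, so $\|\Gamma_{\chi^1y}\|\le\|H\|$. By Lemma \ref{lem:AAK}(i), $\chi^1y$ can be extended to the left with $\|\cdot\|_*\le\|H\|$. Extend $\chi^3y$ to the right in the same way, add the three sequences, and take real parts.
\end{proof}

\begin{lemma}\label{lem:basic}
(i) The sets $\cR_r$ are closed and increase with $r$. They are preserved by restriction, time reversal, finite linear filters and multiplication by $\mu^t$ for $\mu>0$. Moreover $\cR_r+\cR_{r'}\subseteq\cR_{r+r'}$.

(ii) Any rectangular Hankel matrix formed from consecutive terms of a sequence in $\cR_r$ has rank at most $r$.

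(iii) Any Hankel matrix with at most $m$ rows and at most $m$ columns, formed from consecutive terms of $x$ in $J_{l,m}$, is a submatrix of $H_{l,m}(x)$.

(iv) If the square Hankel matrix of $x_{-b},\dots,x_b$ has rank at most $r$, then $x_0^2\le\frac{r}{b+1}\sum_{|t|\le b}x_t^2$.
\end{lemma}

\begin{proof}
In (i), closedness follows by normalising the coefficient vector, and for sums one multiplies the two characteristic polynomials. The other claims in (i) are immediate. For (ii), a matrix with $m>r$ columns has $m-r$ independent shifts of the coefficient vector in its kernel. For (iii), the offset of an $a\times b$ block lies between $0$ and $(m-a)+(m-b)$, so it can be shared between rows and columns. Part (iv) is an averaging argument of the kind used in \cite{BE,HJNO}. The projection onto the column space has trace at most $r$, so its diagonal entry in some row is at most $r/(b+1)$. Apply the Cauchy--Schwarz inequality to the column which has $x_0$ in that row.
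\end{proof}

\subsection{Intermediate results}

The first lemma says that solutions of a stable recurrence are concentrated near their start, however closely the roots cluster.

\begin{lemma}\label{lem:decay}
Let $0<\theta\le1$, and let $c$ be a non-zero polynomial of degree $r\le d$ whose roots have modulus at most $e^{-\theta}$. If $\xi=(\xi_j)_{j\ge0}$ is real and $c(S)\xi=0$, then $\sum_{j\ge T}\xi_j^2\le16^de^{-\theta T}\sum_{j\ge0}\xi_j^2$ for all $T\ge0$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_r$ be the roots. Then $\sum_j\xi_jz^j=P(z)/\prod_i(1-z_iz)$ with $\deg P<r$. Write this as $B(z)Z(z)$, where
\begin{equation*}
B(z)=\prod_i\frac{z-\bar z_i}{1-z_iz},\qquad Z(z)=\frac{P(z)}{\prod_i(z-\bar z_i)}.
\end{equation*}
Put $u=e^{\theta/2}$. The function $Z$ is a power series in $1/z$ converging for $|z|\ge1$. Its mean square on $|z|=u$ is therefore at most its mean square on $|z|=1$, which equals $\sum_j\xi_j^2$ because $|B|=1$ there. On $|z|=u$ each factor of $B$ has modulus at most
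\begin{equation*}
\frac{u-|z_i|}{1-u|z_i|}\le\frac{u-u^{-2}}{1-u^{-1}}=u+1+u^{-1}\le4 .
\end{equation*}
Parseval's identity gives $\sum_je^{\theta j}\xi_j^2\le16^d\sum_j\xi_j^2$, and the claim follows.
\end{proof}

The second lemma passes from Hankel norms to the Euclidean norm without paying for the number of scales.

\begin{lemma}\label{lem:dyadic}
Let $r\ge1$ and $x\in\cR_r(I)$. If $\|H_{l,w}(x)\|\le B\sqrt w$ for every window $J_{l,w}\subseteq I$, then $\|x\|_I\le34rB$.
\end{lemma}

\begin{proof}
Each term is at most $B$ in absolute value. After dropping at most one term and translating we may take $I=J_{0,m}$. Consider
\begin{equation*}
W=\big((a+1)^{-1/4}\,x_{a+b}\,(b+1)^{-1/4}\big)_{0\le a,b<m},
\end{equation*}
which has rank at most $r$. For $t<m$ the term $x_t$ appears $t+1$ times in $W$, each time with squared weight at least $1/(t+1)$. Hence $\sum_{t<m}x_t^2\le\|W\|_F^2\le r\|W\|^2$.

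Let $A_i=\{0\le a<m\mid2^i\le a+1<2^{i+1}\}$. For $i\le j$ with $A_j$ non-empty, let $H^{ij}$ be the block of $H_{0,m}(x)$ with rows $A_i$ and columns $A_j$. Put $m_j=\min(2^{j+1},m)\ge2^j$, so that $H^{ij}$ is a submatrix of $H_{0,m_j}(x)$. If $i\ge j-1$ this gives $\|H^{ij}\|^2\le2^{j+1}B^2\le4B^22^i$. If $i\le j-2$, a term $x_t$ appearing in $H^{ij}$ has $2^j-1\le t<m_j+2^{j-1}$. It appears at most $2^i$ times there, and $\min(t+1,2m_j-1-t)\ge2^{j-1}$ times in $H_{0,m_j}(x)$. Therefore
\begin{equation*}
\|H^{ij}\|_F^2\le2^{i-j+1}\|H_{0,m_j}(x)\|_F^2\le4rB^22^i .
\end{equation*}
In both cases the $(i,j)$ and $(j,i)$ blocks of $W$ have norm at most $2\sqrt r\,B\,2^{-(j-i)/4}$. Since $\sum_{k\in\mathbb{Z}}2^{-|k|/4}<12$, summing over block diagonals gives $\|W\|\le24\sqrt r\,B$. Thus $\sum_{t<m}x_t^2\le576r^2B^2$. Time reversal gives the same bound for the other half of $I$, and $2\cdot576+1<34^2$.
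\end{proof}

\subsection{Proof of Theorem \ref{thm:fwe}}

We bound the norm by a Fourier transform, as is usual for random Toeplitz matrices \cite{Mec}. Let $J=J_{l,m}$. The matrix $H_J(\zeta)$ is a submatrix of the $|J|\times|J|$ matrix with entries $\zeta_{l+((i+j)\bmod|J|)}$. The latter is a circulant with permuted rows, so
\begin{equation*}
|J|^{-1/2}\|H_J(\zeta)\|\le\max_{0\le k<m}|Z_k|,\qquad Z_k=|J|^{-1/2}\sum_{t=0}^{|J|-1}\zeta_{l+t}e^{2\pi ikt/|J|}.
\end{equation*}
The variable $Z_0$ is sub-Gaussian with variance proxy $\tau^2$. For $k\ne0$ the real and imaginary parts of $Z_k$ have variance proxy $\tau^2/2$, since $|J|$ is odd. In both cases $\mathbb{P}(|Z_k|>\lambda_\alpha)\le4\exp(-\lambda_\alpha^2/(2\tau^2))$. There are at most $n\log_2n$ pairs $(J,k)$, so $\mathbb{P}(\mathcal{E})\ge1-\alpha$. The second claim follows from annihilation and stability. \qed

\subsection{Proof of Theorem \ref{thm:aak}}

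Put $H=H_{0,m}(x)$ and fix $\varepsilon>s_{q+1}(H)$. It is enough to prove the bound with $\varepsilon$ in place of $s_{q+1}(H)$. Indeed, as $\varepsilon$ decreases the approximants stay bounded, by the case $w=m$, and $\cR_q$ is closed.

Put $d=q(q+1)$ and $K=C^*d^2$, where the absolute constant $C^*$ is a multiple of $8$ so large that, for all $d\ge2$,
\begin{equation}
561\,e^{16}K(12Kd)^d\le e^{K/8},\qquad16^de^{-3K/(32d)}\le1/100. \label{eq:K}
\end{equation}
Take $C_0=32C^*$, so that $8K\le L\le m$. Let $h=\lfloor m/K\rfloor$. Then $m/2<Kh\le m$ and $dh\le m/16$. The argument has five steps.

\medskip\noindent\textbf{STEP 1:} we find a difference operator at lag $h$ which nearly annihilates $x$.

Write $H=\Lambda+E$, where $\Lambda$ has rank at most $q$ and $\|E\|<\varepsilon$. Put $k=m-dh$. For $l\in\{0,dh\}$ let $P_l$ be the orthogonal projection onto the column space of the submatrix of $\Lambda$ formed by rows $l,\dots,l+k-1$. For $0\le j\le d$, the matrix $H^{l,j}=H_{l+jh,k}(x)$ is the submatrix of $H$ with those rows and with columns $jh,\dots,jh+k-1$. So $\|H^{l,j}-P_lH^{l,j}\|<\varepsilon$. As $H^{l,j}$ is symmetric the same holds with $P_l$ on the right, and hence
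\begin{equation*}
\|H^{l,j}-P_lH^{l,j}P_l\|<2\varepsilon .
\end{equation*}
The $d+1$ pairs of symmetric matrices $(P_0H^{0,j}P_0,\,P_{dh}H^{dh,j}P_{dh})$ lie in a space of dimension at most $q(q+1)=d$, so they are dependent. Thus there is a real polynomial $c(z)=\sum_{j\le d}c_jz^j$ with $\sum_j|c_j|=1$ such that $y=c(S^h)x$ satisfies
\begin{equation*}
\|H_{0,k}(y)\|<2\varepsilon,\qquad\|H_{dh,k}(y)\|<2\varepsilon .
\end{equation*}
The inequalities are strict, so after a small perturbation we may assume $c_0c_d\ne0$.

The sequence $y$ is defined on $J_{0,m_1}$, where $m_1=m-dh/2$. Cut $H_{0,m_1}(y)$ into four blocks with at most $\lceil m_1/2\rceil$ rows and columns. Each block uses at most $m$ consecutive terms of $y$, and these lie in $J_{0,k}$ or in $J_{dh,k}$. Lemma \ref{lem:basic}(iii) gives $\|H_{0,m_1}(y)\|\le4\varepsilon$. Extend $y$ by Lemma \ref{lem:ext}, and multiply the extension by the trapezoid
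\begin{equation*}
(4m+1)^{-1}\,\boldsymbol{1}_{\{-4m,\dots,4m\}}*\boldsymbol{1}_{\{-2m,\dots,2m\}} .
\end{equation*}
The trapezoid equals one for $|t|\le2m$, and by the Cauchy--Schwarz inequality it consists of the Fourier coefficients of a measure of total variation at most $\sqrt2$. We obtain a real extension $\tilde y$ of $y$, supported on $|t|\le6m$, with $\|\tilde y\|_*\le17\varepsilon$.

\medskip\noindent\textbf{STEP 2:} we correct $x$ to an exact solution, at a cost which is exponential in $K$ but free of $m$.

Let $z_1,\dots,z_d$ be the roots of $c$. Any real interval of length $\ell$ has a point at distance at least $\ell/(4d)$ from all the numbers $\log|z_i|$. So there is an $r_0\in[1,e^{1/K}]$ with $|\log(|z_i|/r_0)|\ge1/(4Kd)$ for all $i$. For $|z|=r_0$,
\begin{equation*}
|z-z_i|\ge(r_0+|z_i|)\tanh\frac1{8Kd}\ge\frac{1+|z_i|}{12Kd}.
\end{equation*}
Since $1=\sum_j|c_j|\le|c_d|\prod_i(1+|z_i|)$, it follows that $|c(z)|\ge(12Kd)^{-d}$ on this circle. Expand $1/c(z)=\sum_{j\in\mathbb{Z}}\psi_jz^{-j}$ there. The $\psi_j$ are real, they satisfy $\sum_ic_i\psi_{j+i}=\boldsymbol{1}\{j=0\}$, and $|\psi_j|\le e^{16}(12Kd)^d$ for $|j|\le16K$. Define
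\begin{equation*}
v_t=\sum_{|j|\le16K}\psi_j\,\tilde y_{t-jh},\qquad t\in\mathbb{Z}.
\end{equation*}
By (\ref{eq:K}), $\|v\|_*\le e^{K/8}\varepsilon$. For $t\in J_{0,m}$ the sum may be extended to all $j\in\mathbb{Z}$, because $16Kh>8m$. Hence $c(S^h)v=y$ on $J_{0,m_1}$, which means that $x-v$ obeys the recurrence $c(S^h)(x-v)=0$ throughout $J_{0,m}$.

\medskip\noindent\textbf{STEP 3:} we damp the sequence, so that the correction is cheap beyond an initial stretch.

Choose $\gamma\in[1,2]$ at distance at least $1/(4d)$ from every $\log|z_i|$. Put $\mu=e^{-\gamma/h}$ and $t_0=Kh/8$, and define
\begin{equation*}
\bar v_t=\mu^{t_0+|t-t_0|}\,v_t,\qquad\bar x_t=\mu^tx_t-\bar v_t,\qquad u_t=\mu^t(x_t-v_t).
\end{equation*}
The numbers $\mu^{|t|}$ are the Fourier coefficients of the Poisson kernel, a probability density. So $\|\bar v\|_*\le\mu^{t_0}\|v\|_*\le\varepsilon$. With the contraction $\Delta=\operatorname{diag}(1,\mu,\dots,\mu^{m-1})$ we have $H_{0,m}(\bar x)=\Delta H\Delta-H_{0,m}(\bar v)$, and therefore
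\begin{equation}
s_{q+1}\big(H_{0,m}(\bar x)\big)\le2\varepsilon. \label{eq:damped}
\end{equation}
Also $\bar x_t=u_t$ for $t\ge t_0$, and $u$ obeys $\bar c(S^h)u=0$ with $\bar c(z)=c(e^\gamma z)$.

\medskip\noindent\textbf{STEP 4:} we split $\bar x$ into two parts which live in opposite corners of the matrix. Separating stable from unstable modes is a standard device in model reduction \cite{Glo}.

As $c_0c_d\ne0$, the sequence $u$ extends to a solution on $\mathbb{Z}$. Factor $\bar c=c_-c_+$ into real polynomials whose roots have modulus at most $e^{-1/(4d)}$ and at least $e^{1/(4d)}$ respectively. The factors are coprime, so $u=u^-+u^+$ with $c_\pm(S^h)u^\pm=0$. For $t\ge0$ define
\begin{equation*}
a_t=\begin{cases}\bar x_t-u^+_t&t<t_0,\\u^-_t&t\ge t_0,\end{cases}\qquad\qquad b_t=u^+_{2m-2-t}.
\end{equation*}
Then $\bar x_t=a_t+b_{2m-2-t}$ on $J_{0,m}$. From $t_0$ onwards each of $a$ and $b$ obeys a recurrence in $S^h$ of degree at most $d$, with roots of modulus at most $e^{-1/(4d)}$. So $\Gamma_a$ and $\Gamma_b$ are bounded and of finite rank, and each vector $\xi$ in the range of either obeys the corresponding recurrence from $t_0$ onwards. Apply Lemma \ref{lem:decay} to each residue class modulo $h$, starting at $t_0$, with $\theta=1/(4d)$ and $T=3K/8$. By (\ref{eq:K}),
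\begin{equation}
\sum_{t\ge Kh/2}\xi_t^2\le\frac1{100}\sum_{t\ge0}\xi_t^2. \label{eq:conc}
\end{equation}
Write $\Gamma_a=UAU'$ and $\Gamma_b=VBV'$, where the columns of $U$ and $V$ are orthonormal bases of the ranges. Let $\Pi$ keep the first $m$ coordinates of a sequence, and let $F$ reverse the coordinates of $\mathbb{R}^m$. Then
\begin{equation*}
H_{0,m}(\bar x)=G\begin{pmatrix}A&0\\0&B\end{pmatrix}G',\qquad G=\begin{pmatrix}\Pi U&F\Pi V\end{pmatrix}.
\end{equation*}
Let $(e_1,e_2)$ be a unit vector. The first $Kh/2\le m/2$ coordinates of $Ue_1$ and of $Ve_2$ are sent to disjoint positions by $\Pi$ and $F\Pi$. By (\ref{eq:conc}),
\begin{equation*}
\|\Pi Ue_1+F\Pi Ve_2\|\ge\sqrt{0.99}-\sqrt2/10>0.8 .
\end{equation*}
So $G$ has a left inverse of norm at most $1.25$. With (\ref{eq:damped}), this shows that $A$ and $B$ together have at most $q$ singular values above $4\varepsilon$.

\medskip\noindent\textbf{STEP 5:} we approximate the two parts separately.

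By Step 4 there are $q_1+q_2\le q$ with $s_{q_1+1}(\Gamma_a)\le4\varepsilon$ and $s_{q_2+1}(\Gamma_b)\le4\varepsilon$. Let $\tilde a\in\cR_{q_1}$ and $\tilde b\in\cR_{q_2}$ be the approximants from Lemma \ref{lem:AAK}(ii), and put
\begin{equation*}
g_t=\mu^{-t}\big(\tilde a_t+\tilde b_{2m-2-t}\big).
\end{equation*}
By Lemma \ref{lem:basic}(i), $g\in\cR_q(J_{0,m})$. Moreover
\begin{equation*}
\|\Delta H_{0,m}(x-g)\Delta\|\le\|\Gamma_a-\Gamma_{\tilde a}\|+\|\Gamma_b-\Gamma_{\tilde b}\|+\|\bar v\|_*\le9\varepsilon .
\end{equation*}
Removing $\Delta$ from the leading $w\times w$ block costs a factor of at most $\mu^{-2w}\le e^{4w/h}\le e^{8Kw/m}\le e^{Lw/m}$. \qed

\subsection{Proof of Theorem \ref{thm:whitney}}

Take $C_1=16C_0$. Let $J=J_{l,w}$ be any window which meets $I$ and has $w\le2|I|$. Let $m$ be the power of two with $2Lw\le m<4Lw$. The window $J_{l,Lw}$ lies in a window with $m$ rows whose left end is congruent to $1$ modulo $m$. That window meets $I$ and is shorter than $8Lw\le16L|I|$, so it lies in $I^{[C_1q^4]}$ and belongs to $\cG$. By Lemma \ref{lem:basic}(iii), $s_{q+1}(H_{l,Lw}(x))\le\sqrt{8Lw}\,D^*$. Theorem \ref{thm:aak} now gives a $g_J\in\cR_q(J)$ with
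\begin{equation}
\|H_J(x-g_J)\|\le B\sqrt w,\qquad B=25\sqrt{8L}\,D^*. \label{eq:local}
\end{equation}
Fix a window $J^*$ with $2|I|$ rows, centred at a point of $I$, and put $g=g_{J^*}$.

Let $J_0\subseteq I$ be a window with centre $t^*$ and $w_0$ rows. Let $J_j$ have centre $t^*$ and $w_j=2^jw_0$ rows for $0\le j\le j^*$, where $j^*$ is the last index with $w_j\le|I|$. Put $J_{j^*+1}=J^*$. These windows are nested, and each has at most four times as many rows as the one before. For $j\le j^*$ the sequence $u^j=g_{J_j}-g_{J_{j+1}}$ belongs to $\cR_{2q}(J_j)$, and (\ref{eq:local}) gives $\|H_{J_j}(u^j)\|\le3B\sqrt{w_j}$. We claim that
\begin{equation}
\|H_{J_0}(u^j)\|\le17qB\sqrt{w_0}\,2^{-j/2}. \label{eq:chain}
\end{equation}
For $j\le1$ this follows by passing to a submatrix. Let $j\ge2$. Each term with $|t-t^*|\le w_j/2$ appears at least $w_j/2$ times in $H_{J_j}(u^j)$, which has rank at most $2q$. So
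\begin{equation*}
\sum_{|t-t^*|\le w_j/2}(u^j_t)^2\le\frac2{w_j}\cdot2q\cdot9B^2w_j=36qB^2 .
\end{equation*}
Every $t\in J_0$ has $|t-t^*|\le w_j/4$. Lemma \ref{lem:basic}(iv) with $b=w_j/4$ gives $|u^j_t|\le17qB/\sqrt{w_j}$ on $J_0$. The norm of a $w_0\times w_0$ matrix is at most $w_0$ times its largest absolute entry, which proves (\ref{eq:chain}).

On $J_0$ we have $x-g=(x-g_{J_0})+\sum_{j\le j^*}u^j$. Summing (\ref{eq:local}) and (\ref{eq:chain}) gives $\|H_{J_0}(x-g)\|\le60qB\sqrt{w_0}$, which is part (i). For part (ii), $x-g$ belongs to $\cR_{2q}$ on each of the $\nu+1$ pieces. By Lemma \ref{lem:dyadic} its Euclidean norm on each piece is at most $68q\cdot60qB$, an absolute multiple of $q^4D^*$. \qed

\subsection{Proof of Lemma \ref{lem:fast}}

The first claim holds because $\|Q\|=1$. For the second, condition on the data and suppose $s=s_{q+1}(H)>0$. The matrix $H$ is symmetric. Let $U$ hold $q+1$ orthonormal eigenvectors with the largest absolute eigenvalues, so that $U'\Omega$ is a square standard Gaussian matrix. The distance from any one of its columns to the span of the others is distributed as $|\mathcal{N}(0,1)|$, and its least singular value is at least $(q+1)^{-1/2}$ times the least such distance. Hence
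\begin{equation*}
\mathbb{P}\big(s_{q+1}(U'\Omega)<n^{-6}\big)\le(q+1)^{3/2}n^{-6}\le n^{-4}.
\end{equation*}
By Markov's inequality also $\mathbb{P}(\|\Omega\|_F>n^3)\le n^{-4}$. Suppose neither event occurs, and let $y=H^R\Omega z$ for a unit vector $z$. Then $\|U'y\|\ge s^Rn^{-6}$, so $H^R\Omega$ has full column rank. The component of $y$ on eigenvalues of modulus below $s/2$ has norm at most $(s/2)^Rn^3\le s^Rn^{-6}$. It thus carries at most half of $\|y\|^2$, and $\|Hy\|\ge s\|y\|/\sqrt8$. A union bound over the at most $n$ windows proves the claim.

Multiplying a vector by $H$ takes $\cO(m\log m)$ operations by the fast Fourier transform. Computing $Q$, and checking whether $(HQ)'HQ$ minus $\lambda^2|J|$ times the identity is positive definite, takes $\cO(mq^2)$. Disjointness is checked in $\cO(m)$ by marking the indices already used. The sum of $m$ over the grid is at most $n\log_2n$, which gives the run time. \qed

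\subsection{Proof of Lemma \ref{lem:var}}

Let $Z_i$ be the noise part of $X_i$, and let $\Sigma$ be the covariance matrix of $\ell$ consecutive noise terms. If the $i$-th block contains no change point then $X_i-Z_i$ has rank at most $q$, so
\begin{equation}
s_{2q+1}(Z_i)\le s_{q+1}(X_i)\le s_1(Z_i). \label{eq:sandwich}
\end{equation}
Each entry of $Z_i'Z_i/b$ is a Gaussian quadratic form with variance at most $2\tau^4/b$. Put $\epsilon=\tau^2\ell\sqrt{8/(b\beta)}$. Chebyshev's inequality for the Frobenius norm gives $\mathbb{P}(\|Z_i'Z_i/b-\Sigma\|>\epsilon)\le\beta/4$. By Markov's inequality, with probability at least $1-\beta$ fewer than $M/4$ blocks have such a deviation. In that case (\ref{eq:sandwich}) places more than half of the values $s^2_{q+1}(X_i)/b$, and so their median, between $s_{2q+1}(\Sigma)-\epsilon$ and $s_1(\Sigma)+\epsilon\le\tau^2+\epsilon$.

It remains to bound $s_{2q+1}(\Sigma)$. Put $u=\lfloor\ell/(2q+1)\rfloor$ and let $\omega$ attain the maximum defining $\tau^2$. Restrict $u^{-1/2}e^{i\omega t}$ to $2q+1$ disjoint runs of length $u$, and compress $\Sigma$ to these orthonormal vectors. The diagonal entries of the compression are at least $\tau^2-\kappa/u$. At most $|h|$ pairs of indices at lag $h$ lead out of a given run, so the off-diagonal entries in each row have absolute sum at most $\kappa/u$. Gershgorin's theorem and interlacing give $s_{2q+1}(\Sigma)\ge\tau^2-2\kappa/u$. \qed

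\subsection{Proof of Theorem \ref{thm:main}}

Take $C_3=4C_1$ and $C_4=6C_2$. We work on the intersection of $\mathcal{E}$ with the event in Lemma \ref{lem:fast}. There every returned interval contains a change point.

Let $I$ be as in part (i). Since $\sqrt{\nu+1}\le\sqrt{2\nu}$, Theorem \ref{thm:whitney}(ii) applied to $f$ gives a $J\in\cG$ lying in $I^{[C_1q^4]}$ with $D_J(f)>4\lambda$. By stability $D_J(\boldsymbol{Y})>3\lambda$, so $\widehat{D}_J>\lambda$. Either $J$ is returned, or it meets a returned interval no longer than itself. As $|J|\le3C_1q^4|I|$, in both cases a returned interval lies in $I^{[C_3q^4]}$.

For part (ii) apply part (i) to $I=I_{k,w_k}$, which contains one change point. Some returned interval then lies in $I_{k,3C_3q^4w_k}\subseteq\{\eta_{k-1}+1,\dots,\eta_{k+1}\}$. It contains a change point, which can only be $\eta_k$. No other returned interval contains $\eta_k$, since the intervals are disjoint. Part (iii) follows from part (ii) and $\hat N\le N$. \qed

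\subsection{Proof of Proposition \ref{prop:oracle}}

(i) We may assume that the distance from $f$ to $V$ is positive. Let $u$ be the normalised residual of $f$ from $V$ on $I_{k,w}$. For $|j|\le2q-1$ define
\begin{equation*}
T_j(x)=\sum_{t\in I_{k,w}}u_t\,x_{t+2wj}.
\end{equation*}
Then $T_0(f)$ is the distance to be bounded. For $j\ne0$ the translated interval lies within one of the two segments, so $T_j(f)=0$. Let $g$ attain $\rho=\rho_{I_{k,4qw}}(f)$. The translated intervals are disjoint, so $\sum_jT_j(f-g)^2\le\rho^2$. The Hankel matrix of $j\mapsto T_j(g)$ is a submatrix of the Hankel matrix of a filtered version of $g$, and so has rank at most $q$. Lemma \ref{lem:basic}(iv) with $b=2q-1$ gives
\begin{equation*}
T_0(g)^2\le\sum_{j\ne0}T_j(g)^2=\sum_{j\ne0}T_j(f-g)^2 .
\end{equation*}
Hence $T_0(f)\le|T_0(f-g)|+|T_0(g)|\le\sqrt2\rho$.

(ii) Both $f^-$ and $f^+$ solve the product recurrence, which has $r\le2q$ roots $z_i$, all on the unit circle. By part (i) this recurrence has a solution $g$ with $\|f-g\|_{I_{k,2qw}}\le\epsilon$, where $\epsilon=\sqrt2\rho_{I_{k,8q^2w}}(f)$. The sequence $v=g-f^-$ is annihilated by $\prod_i(S^w-z_i^w)$. So $v_t=\sum_{j=1}^rb_jv_{t-jw}$ with $\sum_j|b_j|\le2^r-1$. On $\{\eta_k+1,\dots,\eta_k+w\}$ the norm of $v$ is therefore at most $(2^r-1)\epsilon$, and that of $f^+-g$ is at most $\epsilon$. Adding the two bounds gives the result. \qed

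\subsection{Proof of Theorem \ref{thm:lower}}

(i) Let $\tilde f$ equal $f$ outside $I$, and equal a nearest point of $\cR_q(I)$ on $I$. Under $\tilde f$ a valid procedure returns an interval lying in $I$ with probability at most $\alpha$. The Euclidean distance from $f$ to $\tilde f$ is $\rho_I(f)$, so the claim is the Neyman--Pearson lemma.

(ii) Put $a^2=\sigma^2\log(n)/\delta$. For integers $1\le i\le\lfloor n/\delta\rfloor-2$ and $\delta/8\le j\le3\delta/8$ consider
\begin{equation*}
f^{i,j}_t=a\cos(2\pi jt/\delta)\,\boldsymbol{1}\{i\delta<t\le(i+1)\delta\}.
\end{equation*}
For $\delta\ge8$ there are at least $n/32$ of these signals. They are orthogonal, each has squared norm $\frac12\sigma^2\log n$, and each has two change points with $\delta_k\ge\delta$. The $\chi^2$ divergence of their uniform mixture from pure noise is at most $32n^{-1}\exp(\frac12\log n)$, so the total variation distance is at most $3n^{-1/4}$. Under pure noise a valid procedure returns an interval with probability at most $\alpha$. For some $f^{i,j}$ it therefore does so with probability at most $\alpha+3n^{-1/4}$.

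It remains to bound $\rho$ from below. The frequencies $\omega=2\pi j/\delta$ lie in $[\pi/4,3\pi/4]$, where $\cos^2\phi+\cos^2(\phi+\omega)\ge1-|\cos\omega|>1/4$ for every $\phi$. At either change point $f^+-f^-$ thus has energy at least $a^2\lfloor w/2\rfloor/4$ on any $w$ consecutive indices. Take $w=\lfloor\delta/(8q^2A)\rfloor$, which is at least $2$ when $\delta\ge\delta_0=16q^2A$. Proposition \ref{prop:oracle}(ii), together with the fact that $\rho_I$ increases with $I$, gives $\rho_{I_{k,\lfloor\delta/A\rfloor}}(f^{i,j})\ge c\,\sigma\sqrt{\log n}$. \qed

\end{document}
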